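# Folding an induced cycle: a short proof of the Sitharam–Gao theorem on Cayley configuration spaces

Claude

*Autonomous unpublished manuscript*

**Abstract.** Sitharam and Gao characterized the sets of non-edges of a graph whose attainable lengths in the plane form a convex set for every choice of edge lengths. Their proof rests on an inductive theorem about restricted edge contractions. We prove the hard direction with no induction and no contractions. A shortest-cycle argument finds one induced cycle, and folding that cycle gives the non-convexity.

## 1. The theorem

Graphs are finite and simple. A *placement* of a graph is any map from its vertices to $\mathbb R^2$. Let $G$ be a graph, $F$ a nonempty set of non-edges, and $\delta:E(G)\to[0,\infty)$. The *Cayley configuration space* is

$$\Phi_F(G,\delta)=\bigl\{(\|p(u)-p(v)\|)_{uv\in F} : p \text{ is a placement of } G \text{ with edge lengths } \delta\bigr\}.$$

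"Always" means "for every $\delta$". The empty set counts as convex and connected. We say that $\Phi_F$ is *always a linear polytope* if one finite system of linear inequalities in $(\delta,x)$ defines $\Phi_F(G,\delta)$ whenever that set is nonempty. (The set is bounded if $G$ is connected.)

A *split* writes a graph as the union of two proper induced subgraphs whose intersection is empty, a vertex, or an edge. A graph with no split is *prime*. The graphs obtained by zero or more successive splits are *summands*, and the prime graphs left at the end are *pieces*. These are the "2-sum components" and "minimal 2-sum components" of [SG]. A prime induced subgraph lies on one side of every split, so the pieces with at least three vertices do not depend on the order of splitting.

A *2-tree* is a single edge, or a graph built from triangles by gluing along edges. A *partial 2-tree* is a subgraph of a 2-tree.

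We need one further notion. A cycle $Z$ is **anchored** if some connected set of vertices, disjoint from $Z$, has at least three distinct neighbours on $Z$. Such a set is an *anchor*.

**Theorem 1.** *Let $H=G+F$. The following are equivalent.*

- **(a)** *Every piece of $H$ that contains an edge of $F$ is a partial 2-tree.*
- **(b)** *$\Phi_F$ is always a linear polytope.*
- **(c)** *$\Phi_F$ is always convex.*
- **(d)** *No edge of $F$ lies on an induced anchored cycle of $H$.*

For a single non-edge, (c) says that $\Phi_F$ is always one interval, or equivalently always connected.

### Previous work

The equivalence of (a), (b) and (c) is due to Sitharam and Gao [SG, Theorems 5.1 and 5.11]. The hard direction is (c)⇒(a). They derive it from their Theorem 5.2, which contracts $G$ to a member of an infinite family of base graphs. No edge may be deleted, and the non-edge $uv$ must remain a non-edge. That theorem is proved by induction. The proof branches on the components of $G-\{u,v\}$, then on the number of disjoint $u$–$v$ paths, and ends with five contraction rules.

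Sims and Sitharam [SS] proved a three-dimensional single-interval theorem by a much longer argument, and refer to [SG] for the plane. Sitharam and Willoughby [SW] characterized, in every dimension, the graphs $H$ for which the squared spaces are convex for *all* $F\subseteq E(H)$. Their result does not decide a given $F$. I know of no earlier proof of the planar theorem simpler than that of [SG].

### What is new

Condition (d) and the proof (c)⇒(d)⇒(a) are new. The proof consists of Lemmas 2 and 3 below. It is short because all vertices off the cycle can be placed at one point, whether or not they form a connected set. The rest of the graph therefore never has to be analysed.

The rhombus with zero-length edges and the easy direction (a)⇒(b) come from [SG]. Reflecting part of a framework is a standard device [H], as is rerouting a cycle through its bridges [T].

Apart from the fact that projections of polyhedra are polyhedra, we use two textbook results, both also used in [SG]:

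- Menger's theorem.
- A graph with at least two vertices contains no subdivision of $K_4$ if and only if it is a spanning subgraph of a 2-tree [D, §1.7 and Proposition 7.3.1].

Section 2 is the whole proof of Theorem 1. Section 3 deduces the existence form [SG, Theorem 5.10], and shows that two clauses about connectedness in [SG] are false as printed. Section 4 treats the companion theorem in dimensions up to three.

## 2. The proof

**Lemma 2.** *If $B$ is prime and is not a partial 2-tree, then every edge $f$ of $B$ lies on an induced anchored cycle.*

*Proof.* We use the following observation twice.

> $(*)$ Let $Y$ be a cycle that is not anchored. Let $R$ be a path with nonempty interior that meets $Y$ exactly in its ends $s,t$. Then the component of $B-\{s,t\}$ containing the interior of $R$ is disjoint from $Y$.

Indeed, the component of $B-V(Y)$ containing that interior is adjacent to $s$ and $t$, and hence to no other vertex of $Y$.

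*Some anchored cycle contains $f$.* The graph $B$ contains a subdivision of $K_4$. A subdivided triangle $Z$ in it is anchored by the set $C$ of remaining vertices of the subdivision. Suppose $f$ is not an edge of $Z$. Since $B$ is 2-connected, Menger's theorem gives two disjoint, possibly trivial, paths from the ends of $f$ to $Z$. Together with $f$ they form a path $Q$ that meets $Z$ exactly in its ends $s,t$.

Choose a neighbour $z\notin\{s,t\}$ of $C$ on $Z$. Let $Z_1,Z_2$ be the two $s$–$t$ arcs of $Z$, with $z\in Z_2$. If $Z_1\cup Q$ is anchored, we are done. Otherwise, by $(*)$, the component of $B-\{s,t\}$ containing $z$ misses $Z_1\cup Q$. This component contains $C$ and every neighbour of $C$ other than $s,t$. So $C$ misses $Q$, and all its neighbours on $Z$ lie on $Z_2$. Thus $C$ anchors $Z_2\cup Q$.

*A shortest anchored cycle containing $f$ is induced.* Suppose it has a chord $st$. Let $Z_1,Z_2$ be its two $s$–$t$ arcs, with $f$ in $Z_1$. Both have nonempty interior. The cycle $Z_1+st$ is shorter and contains $f$, so it is not anchored. By $(*)$, the set $\{s,t\}$ separates the interior of $Z_2$ from that of $Z_1$. Hence $B$ splits along the edge $st$, a contradiction. ∎

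**Lemma 3.** *Suppose $f=uv$ lies on an induced anchored cycle $Z$ of a graph $H$. Then the edges of $H-f$ can be given lengths in $\{0,1\}$ so that the attainable distances between $u$ and $v$ are exactly $0$ and $\sqrt3$.*

*Proof.* Let $C$ be an anchor, and let $y$ be the middle one of three neighbours of $C$ along the path $Z-f$. Deleting $y$ from this path leaves two paths $U\ni u$ and $W\ni v$, each containing a neighbour of $C$. Since $Z$ is induced, $f$ is the only edge between $U$ and $W$.

Let $\alpha\beta\gamma$ and $\alpha'\beta\gamma$ be the two equilateral triangles on a unit segment $\beta\gamma$, so that $\|\alpha-\alpha'\|=\sqrt3$. Define a placement $p$ by

$$U\mapsto\alpha,\qquad W\mapsto\alpha',\qquad y\mapsto\beta,\qquad\text{every vertex off } Z\mapsto\gamma,$$

and give $H-f$ the resulting lengths. Every edge of $H-f$ that leaves $W$ ends at $\beta$ or $\gamma$. Folding $W$ from $\alpha'$ over to $\alpha$ therefore preserves all these lengths. So both $\sqrt3$ and $0$ are attained.

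In any placement with these lengths, each of the connected sets $U,W,C$ occupies a single point. The points of $y$ and $C$ are at distance 1. The points of $U$ and $W$ are at distance 1 from both, so they coincide or are $\sqrt3$ apart. ∎

**Proof of Theorem 1.**

(c)⇒(d). Suppose $f\in F$ lies on an induced anchored cycle. Take the lengths on $H-f$ from Lemma 3, and let $\delta$ be their restriction to $G$. Their values on $F\setminus\{f\}$ define a line in $\mathbb R^F$ that meets $\Phi_F(G,\delta)$ in exactly two points. So this set is not convex.

(d)⇒(a). If a piece violates (a), apply Lemma 2 to it. Pieces are induced subgraphs, so the resulting cycle is also induced and anchored in $H$.

(a)⇒(b). Let $L(X)$ be the set of edge-length vectors of placements of a graph $X$. If $X$ splits into $X_1$ and $X_2$, then a vector lies in $L(X)$ exactly when its restrictions lie in $L(X_1)$ and $L(X_2)$. This is because an isometry makes the two placements agree on the shared clique.

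For a 2-tree $T$, it follows that $L(T)$ is the polyhedron given by nonnegativity and the triangle inequalities. For a subgraph $X$ of $T$, the set $L(X)$ is a projection of $L(T)$, so it too is a polyhedron.

Now $x\in\Phi_F(G,\delta)$ exactly when $(\delta,x)$ restricts to an element of $L(B)$ for every piece $B$ of $H$. A piece with no edge of $F$ imposes a condition on $\delta$ alone. By (a), every other piece imposes finitely many fixed linear inequalities on $(\delta,x)$.

(b)⇒(c) is immediate. ∎

### Variants

*Positive lengths suffice in (c).* Perturb $p$ in Lemma 3 to an injective placement, keeping the vertices outside $U\cup W$ on the line $\beta\gamma$. Reflecting $W$ in that line still preserves the lengths on $H-f$. So $f$ attains one value near $\sqrt3$ and one near $0$. For small perturbations it cannot attain 1. Otherwise, fixing $y$ at the origin and taking a limit of placements of $V(Z)\cup C$ would contradict the last paragraph of the proof of Lemma 3.

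*The formulation in [SS].* That paper uses squared lengths and splits along cliques of any size. The same proof gives (a)⇔(c) in that setting. Placements of a clique with equal lengths are congruent, and the squared length vectors of triangles form a convex cone.

*Interval constraints.* As in [SG, Theorem 5.13], replace an edge with length interval $[l,r]$ by a path with lengths $(r+l)/2$ and $(r-l)/2$, and apply Theorem 1.

## 3. Which graphs admit a good set $F$?

A graph is *sparse* if every subgraph with $k\ge2$ vertices has at most $2k-3$ edges. A sparse graph on $n$ vertices is *Laman* if it has $2n-3$ edges, and *underconstrained* if it has fewer. Every 2-tree is Laman. In [SG], $\Phi_F$ is called *generically complete* when $G+F$ is Laman.

We use two routine facts. The first follows by induction on the number of splits, and the second by counting edges across a split.

1. An induced subgraph $S$ of $X$ with at least three vertices is a summand exactly when the neighbourhood of each component of $X-V(S)$ is a clique of size at most two. In particular, a split of a summand extends to a split of $X$ along the same clique.
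2. A graph with at least three vertices is Laman exactly when it is 2-connected and all its pieces are Laman.

So, under condition (a), $\Phi_F$ is generically complete exactly when $G+F$ is 2-connected, its pieces containing edges of $F$ are 2-trees, and its other pieces are Laman. This is the completeness clause of [SG, Theorem 5.11], with its tacit requirements made explicit.

Condition (a) also has the following consequence.

> $(\dagger)$ The graph $G$ splits into summands so that each pair of $F$ lies in one of them. A summand containing no such pair is a piece of both $G$ and $G+F$. Every other summand, with its pairs from $F$ added, is a partial 2-tree.

To see this, split $G+F$ for as long as possible along cliques other than edges of $F$. These are also splits of $G$. A resulting summand with no edge of $F$ is prime. In any other, all further splits are along edges of $F$, by fact 1. So each of its pieces contains an edge of $F$. By (a), it consists of partial 2-trees glued along edges, and is a partial 2-tree.

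**Corollary 4** ([SG, Theorem 5.10(a)]). *There is a nonempty $F$ with $\Phi_F$ always connected if and only if some summand of $G$ is an underconstrained partial 2-tree. The same holds with "convex" or "a linear polytope" in place of "connected".*

*Proof.* If such a summand exists, let $F$ complete it to a 2-tree. Then (a) holds, so $\Phi_F$ always has all three properties.

Conversely, if $\Phi_F$ is always connected, so is its projection $\Phi_{\{f\}}$ for any $f\in F$. Theorem 1 and $(\dagger)$ give a summand $S$ such that $S+f$ is a partial 2-tree. Hence $S$ is an underconstrained partial 2-tree. ∎

**Corollary 5** ([SG, Theorem 5.10(b)]). *Let $G$ be underconstrained. There is an $F$ with $G+F$ Laman and $\Phi_F$ always convex (equivalently, always a linear polytope) if and only if every underconstrained piece of $G$ is a partial 2-tree. If $G$ is 2-connected, "convex" may be replaced by "connected".*

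*Proof.* Given such an $F$, fact 2 and $(\dagger)$ show that each piece of $G$ is Laman or a partial 2-tree.

Conversely, first make $G$ connected by adding cut edges. Split it into pieces, and complete each underconstrained piece to a 2-tree. Now undo the splits one at a time. Two Laman graphs glued along an edge form a Laman graph. When two are glued at a vertex $w$, add an edge $ab$ between neighbours of $w$ on the two sides. This amounts to gluing both along edges to the triangle $wab$. The final graph is Laman, and the set $F$ of added edges satisfies (a).

Finally, suppose $G$ is 2-connected, $G+F$ is Laman, and $\Phi_F$ is always connected. Let $B$ be a piece of $G$ that is not a partial 2-tree. By fact 1 and 2-connectivity, each component of $G-V(B)$ has exactly two neighbours, and they are adjacent.

For each $f\in F$, the set $\Phi_{\{f\}}$ is always connected. By $(\dagger)$, $B$ is a piece of $G+f$ not containing $f$. By fact 1, $f$ lies within one component of $G-V(B)$, joins a component to one of its two neighbours, or joins two components with the same neighbours. Adding all of $F$ therefore creates no new neighbourhood. So $B$ is a piece of $G+F$, and is Laman by fact 2. ∎

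### Two corrections

The remaining claims about connectedness in Theorems 5.10 and 5.11 of [SG] are false.

*Theorem 5.11 lists "always connected" as equivalent to (a) for arbitrary $F$.* Take $H=K_{3,3}$, let $G$ be a spanning tree, and let $F$ consist of the other four edges. The placements of a tree with given lengths form a connected space, so $\Phi_F$ is always connected. Yet $H$ is prime and Laman, and is not a partial 2-tree. The restatement in [SS] asserts only convexity.

*Theorem 5.10(b) asserts the last sentence of Corollary 5 without 2-connectivity.* Let $A$ be $K_4$ with an edge $ad$ replaced by a path $abcd$. Form $G$ by attaching a new leaf $w$ at $b$, and put $F=\{wa,wc\}$. Then $G+F$ is Laman, while $A$ is an underconstrained piece of $G$ that is not a partial 2-tree.

For each placement of $A$, rotating $w$ about $b$ traces a curve in $\mathbb R^F$. These curves lie in one rectangle, determined by $\delta$, and each touches all four sides. Any two of them therefore meet, so their union $\Phi_F(G,\delta)$ is connected.

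## 4. The companion theorem for $d\le3$

This section is independent of the rest. A graph is *$d$-realizable* if all edge lengths attainable in some Euclidean space are attainable in $\mathbb R^d$. Belk and Connelly [BC, B] proved that the forbidden minors for this property are $K_{d+2}$ for $d=1,2$, and $K_5$ and $K_{2,2,2}$ for $d=3$.

Like the original, the proof below relies on their theorem. The simplification is that unwanted edges can be put into $F$, so the contraction-only refinement [SG, Theorem 5.20] is not needed.

**Theorem 6** ([SG, Theorem 5.16]). *Let $1\le d\le3$, and take placements in $\mathbb R^d$. The following are equivalent for a graph $H$.*

1. *$H$ is $d$-realizable.*
2. *For every $F\subseteq E(H)$, the coordinatewise square of $\Phi_F(H-F,\delta)$ is always convex.*
3. *For every $F\subseteq E(H)$, the set $\Phi_F(H-F,\delta)$ is always connected.*

*Proof.* The placement $(\sqrt t\,p,\sqrt{1-t}\,q)$ shows that the squared length vectors attainable in arbitrary dimension form a convex set. Under (1), the sets in (2) are sections of this set, so (2) holds. Taking square roots gives (2)⇒(3).

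Suppose (1) fails, so that $H$ has a forbidden minor $M$. We find an edge $ab$ of $M$ and lengths on $M-ab$ for which $ab$ attains exactly two values.

- For $K_{d+2}$, use unit lengths.
- For $K_{2,2,2}$ with parts $\{a,a'\},\{b,b'\},\{c,c'\}$, use a collinear triple, as in [BC, SG]. Place $a',b',c$ as a nondegenerate triangle, $c'$ at the midpoint of $a'b'$, and $a,b$ off the plane of the triangle. Take the resulting lengths.

In both cases the vertices other than $a,b$ are determined up to congruence and span a hyperplane. Each of $a,b$ lies off this hyperplane and has neighbours spanning it, so it is determined up to reflection in it. This gives exactly two values.

In $H$, give length 0 to a spanning tree of each branch set of $M$. For each edge of $M-ab$, give its length to one edge of $H$ representing it. Put all other edges into $F$. The coordinate of $\Phi_F$ belonging to an edge that represents $ab$ takes exactly two values, so (3) fails. ∎
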